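\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,times}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\title{Topology of the fibres of the moment map on real and complex flag manifolds and the spaces of finite frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the moment map of a real or complex flag manifold and compute the cohomology groups of all its fibres, including the singular ones. We prove that these groups split into summands which are indexed by the Weyl group and given by Schubert cells. In the complex case they are free. The Betti numbers, taken modulo $2$ in the real case, count explicit pairs of permutations. We obtain the integral cohomology groups of all spaces of real and complex tight frames with prescribed norms, considered up to isometry.

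We also describe the connected components of the space of real frames with an arbitrary frame operator and arbitrary norms. Their number is an explicit power of two, and they are distinguished by the signs of certain Pl\"ucker coordinates. This solves the real frame homotopy problem in its general form.
\footnote{keywords: moment map, flag manifold, Schur--Horn theorem, tight frame}
\end{abstract}

\tableofcontents

\section{Introduction}

The self-adjoint $n\times n$ matrices over $\R$, $\C$ or $\HH$ with eigenvalues $\lambda_1\geq\dots\geq\lambda_n$ form a flag manifold $X$. The moment map $\mu$ assigns to a matrix its diagonal. The image of $\mu$ is a convex polytope by the theorem of Schur and Horn, which Kostant~\cite{Ko} extended to all real semisimple groups. Our subject is the topology of the fibres $Z=\mu^{-1}(d)$.

These fibres are also the moduli spaces of frame theory. Through the Gram matrix, $Z$ parametrizes up to isometry the tuples of vectors $f_1,\dots,f_n$ with $|f_i|^2=d_i$ whose frame operator $\sum f_if_i^*$ has a given spectrum. The tight frames correspond to the Grassmann manifolds $G_{n,k}$. We deal with two problems: to compute the homology of these spaces, and to decide which spaces of real frames are connected.

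Our approach comes from the paper of Buchstaber and Terzi\'c~\cite{BT} on the orbit space $G_{4,2}/T^4$. They recover that space from the product of the moment polytope with a space of parameters by a collapsing map. The copies of the polytope come from closures of torus orbits, the degenerate orbits are controlled by their admissible polytopes, and the construction also works over $\R$. We apply this scheme to a fibre. We multiply $X$ by a moment polytope and untwist the product with the section given by one orbit closure. After collapsing convex sets we arrive at a union of products of cones with Schubert cells.

For matrices the result is as follows. Let $d_1\geq\dots\geq d_n$ and $\sum d_i=\sum\lambda_i$. Consider the pairs $(u,v)$, where $u\in S_n$ and $v$ is a rearrangement of $\lambda$, such that for $1\leq i<n$
\begin{equation}\label{adm}
u(i)>u(i+1)\iff v_1+\dots+v_i<d_{u(1)}+\dots+d_{u(i)} .
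\end{equation}
We prove that the Poincar\'e polynomial of $Z$ is
\begin{equation}\label{poin}
\sum_{(u,v)}t^{\,m\inv(v)-|D(u)|}.
\end{equation}
Here $m=1,2,4$ for $\R,\C,\HH$, the set $D(u)$ is the descent set of $u$, and $\inv(v)$ is the number of pairs $i<j$ with $v_i<v_j$. Over $\C$ and $\HH$ there is no torsion, and over $\R$ the coefficients are $\Z_2$. This is a case of Theorem~\ref{main}, which holds for every real semisimple group and any coefficients. For real Grassmannians we also find the integral groups explicitly (Theorem~\ref{integral}).

We further prove that a nonempty space of real frames with a fixed frame operator has exactly $2^{\ell}$ components (Theorem~\ref{frames}). Here $\ell$ is the number of nonempty sets $J\subseteq\{1,\dots,n\}$ such that
\[
\sum_{i\in J}d_i>\lambda_1+\dots+\lambda_{|J|-1}+\lambda_{|J|+1},\qquad \lambda_{n+1}=0 .
\]

Let us recall what was known. The fibres are connected in the complex case by Atiyah~\cite{At}, and whenever all root multiplicities exceed one by Mare~\cite{Ma1}. Larson's frame homotopy problem, on the connectedness of the spaces of unit norm tight frames, was solved by Cahill, Mixon and Strawn~\cite{CMS}. Needham and Shonkwiler~\cite{NS} treated complex frames with an arbitrary operator and norms, leaving the real case open. For real tight frames, the case of the plane is closely related to the theorem of Kapovich and Millson~\cite{KM} on polygons. In higher dimensions, sufficient conditions for connectedness were found by Mare~\cite{Ma2} and by Caine, Needham and Shonkwiler~\cite{CNS}. The last paper also proves the vanishing of homotopy groups in a range.

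As for homology, Dykema and Strawn~\cite{DS} described the central fibres in $G_{4,2}(\R)$ and $G_{5,2}(\R)$. Farber and Sch\"utz~\cite{FS} computed the homology of planar polygon spaces. For a regular value, Kirwan's method~\cite{Ki} gives the cohomology of the quotient $Z/T^n$; see~\cite{Go,BT2}, and~\cite{GH} for the real analogue. It does not by itself give the Betti numbers of $Z$. To our knowledge no formula for all fibres was available, even for real Grassmannians.

Three further ideas are borrowed. Passing from a system of equations to the family of their linear combinations is Agrachev's method for quadrics, see~\cite{AL}. The alternating chains in Section~\ref{coh} go back to Solomon~\cite{So} and Bj\"orner~\cite{Bj}. The closest earlier formula is that of Orlik~\cite{Or} for the cohomology of period domains over finite fields, whose analogues over the field with one element are discussed in~\cite{DOR}. For complex $X$, a Weyl-invariant $d$ and rational coefficients, our formula is the $q=1$ form of Orlik's, and we claim no priority for this case.

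\section{Generalities}

Let $G$ be a connected semisimple real Lie group with finite centre. Fix a Cartan decomposition $\fg=\mathfrak{k}\oplus\fp$ and an Iwasawa decomposition $G=KAN$, and let $\fa\subset\fp$ be the Lie algebra of $A$. The scalar product on $\fg$ is the one given by the Killing form and the Cartan involution.

Put $r=\dim\fa$ and $I=\{1,\dots,r\}$. Let $\alpha_i$, $i\in I$, be the simple restricted roots, $s_i$ the corresponding reflections and $\omega_i\in\fa$ the dual basis. Put $m_i=\dim\fg_{\alpha_i}+\dim\fg_{2\alpha_i}$. The Weyl group is $W$, its length function is $l$, and $W_S$ is generated by the $s_i$ with $i\in S$. The descent set of $u\in W$ is
\[
D(u)=\{i\in I : l(us_i)<l(u)\}.
\]
The closed chamber spanned by the $\omega_i$ is $\fa^+$, and $\xi^+$ is the unique point of $W\xi$ in $\fa^+$.

For $\lambda\in\fa^+$ the adjoint orbit $X=K\lambda\subset\fp$ is a real flag manifold. Its moment map $\mu:X\to\fa$ is the orthogonal projection, and $\mu(X)$ is the convex hull of $W\lambda$~\cite{Ko}. The fibres over the points of a $W$-orbit are homeomorphic, so we fix $d\in\fa^+$ and put $Z=\mu^{-1}(d)$. Complex flag manifolds arise from complex groups regarded as real ones. The matrix examples come from $SL(n,\R)$, $SL(n,\C)$ and $SL(n,\HH)$, after a scalar is subtracted from $\lambda$ and $d$.

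The action of $K$ on $X=G/K_\lambda AN$ extends to $G$, and we denote this action by a dot. We use the following facts, see~\cite{DKV,Koc,RS}.
\begin{itemize}
\item For $\eta\in\fa$ the flow $\exp(t\eta)$ is the gradient flow of $h_\eta(x)=\langle\eta,x\rangle$ for a suitable metric on $X$.
\item The Schubert cells $C_v=N\cdot v$, $v\in W\lambda$, form a CW decomposition of $X$ in which all incidence numbers are even.
\item Let $w=s_{i_1}\cdots s_{i_q}$ be a reduced word for the shortest element with $w\lambda=v$. Then $\dim C_v=m_{i_1}+\dots+m_{i_q}$, and $\overline{C_v}$ is the union of the cells $C_{w'\lambda}$ with $w'\leq w$ in the Bruhat order.
\end{itemize}
In particular, if all $m_i\geq2$, the boundary of a cell has codimension at least two in its closure, and the incidence numbers vanish.

\begin{lem}\label{flow}
Let $\eta\in\fa^+$ and $y\in C_v$. The function $h_\eta(\exp(-t\eta)\cdot y)$ is non-increasing in $t$ and tends to $\langle\eta,v\rangle$ as $t\to\infty$. Hence $h_\eta\geq\langle\eta,v\rangle$ on $\overline{C_v}$.
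\end{lem}
\begin{proof}
Write $y=\exp(\sum_{\alpha>0}x_\alpha)\cdot v$ with $x_\alpha\in\fg_\alpha$. The point $v$ is fixed by $A$, so
\[
\exp(-t\eta)\cdot y=\exp\Big(\sum e^{-t\alpha(\eta)}x_\alpha\Big)\cdot v .
\]
The limit lies in $N_0\cdot v$, where $N_0$ is the connected subgroup of $N$ which centralizes $\eta$. This orbit is a connected manifold of fixed points of the flow, that is, of critical points of $h_\eta$. Thus $h_\eta$ is constant on it.
\end{proof}

For $u\in W$ and $v\in W\lambda$ put
\[
L(u,v)=\{i\in I:\langle\omega_i,v\rangle<\langle u\omega_i,d\rangle\}.
\]
Lemma~\ref{flow}, applied to the orbit of $\omega_i$ with $\eta=d$, gives
\begin{equation}\label{bruhat}
\langle u'\omega_i,d\rangle\leq\langle u\omega_i,d\rangle\quad\text{for}\quad u\leq u' .
\end{equation}
Applying the lemma also to $X$ with $\eta=\omega_i$, we obtain
\begin{equation}\label{mono}
L(u',v')\subseteq L(u,v)\quad\text{if}\quad u\leq u'\ \text{ and }\ C_{v'}\subseteq\overline{C_v}.
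\end{equation}

We denote by $H^*_c$ the cohomology with compact supports of a locally compact space, with coefficients in an arbitrary abelian group. It has the following standard properties.
\begin{enumerate}
\item[(a)] It vanishes for the product of any space with a half-open interval. It vanishes for the source of a continuous map if it vanishes for all the fibres.
\item[(b)] A proper surjection whose fibres are convex polytopes induces an isomorphism.
\item[(c)] Restriction to a closed subset is an isomorphism if $H_c^*$ vanishes for the complement.
\end{enumerate}

\section{Pl\"ucker coordinates and a section of the moment map}

Let $\rho\in\fa$ correspond to the sum of the positive roots, counted with multiplicities. It lies in the interior of $\fa^+$. Let $P$ be the convex hull of $W\rho$, that is, the moment polytope of the complete flag manifold $K\rho$. For $\xi\in\fa$ the face of $P$ on which $\langle\xi,\cdot\rangle$ is maximal is
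\[
P_\xi=\{p\in P:\langle\xi,p\rangle=\langle\xi^+,\rho\rangle\}.
\]
We need a right inverse of the moment map, and it need not meet every torus orbit.

\begin{lem}\label{section}
There is a continuous map $g:P\to K$ such that $\mu(g(p)\rho)=p$ for all $p\in P$.
\end{lem}
\begin{proof}
Let $\mathfrak{n}$ be the Lie algebra of $N$ and $q=\dim\mathfrak{n}$. Let $e\in V=\Lambda^q\fg$ be a unit Pl\"ucker vector of the subspace $\mathfrak{n}$. Its line $[e]$ is preserved by $AN$, so $G[e]=K[e]$ is compact. Define a $K$-equivariant map $\nu:\mathbb{P}(V)\to\fp$ by
\[
\langle\nu[y],\xi\rangle=\langle\xi y,y\rangle/|y|^2,\qquad \xi\in\fp .
\]
The vector $e$ has weight $\rho$, and root vectors take it to other weight spaces. Hence $\nu[e]=\rho$ and $\nu(K[e])=K\rho$. If $y=\sum y_\chi$ is the decomposition into weight vectors of $\fa$, then
\[
\mu(\nu[y])=\frac{\sum_\chi|y_\chi|^2\chi}{\sum_\chi|y_\chi|^2}.
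\]
By the theorem on the moment map of a torus orbit closure (\cite[Theorem 2]{At}, \cite[\S4.2]{Fu}), this map takes $\overline{A[y]}$ homeomorphically onto the convex hull of the weights $\chi$ with $y_\chi\neq0$.

All weights of $V$ lie in $P$. For $w\in W$ the component $(ke)_{w\rho}$ is an analytic function of $k\in K$, and it is nonzero when $k$ represents $w$. Since $K$ is connected, there is $y=ke$ for which all these components are nonzero. Then $\mu\circ\nu:\overline{A[y]}\to P$ is a homeomorphism. Its inverse, followed by $\nu$, is a section $P\to K\rho$. This section lifts through the bundle $K\to K\rho$ because $P$ is contractible.
\end{proof}

\begin{prop}\label{untwist}
For all $\xi\in\fa$ and $p\in P_\xi$ we have $g(p)^{-1}\xi=\xi^+$.
\end{prop}
\begin{proof}
The critical points of $h_\rho$ on $K\xi$ commute with the regular element $\rho$, so they lie in $K\xi\cap\fa=W\xi$. Therefore $\xi^+$ is the only maximum point of $h_\rho$ on $K\xi$. It remains to note that
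\[
h_\rho(g(p)^{-1}\xi)=\langle\xi,g(p)\rho\rangle=\langle\xi,p\rangle=h_\rho(\xi^+).\qedhere
\]
\end{proof}

\section{The cell model for a fibre}

For $u\in W$ and $S\subseteq I$ consider the open cone
\[
\sigma(u,S)=\Big\{\sum_{i\notin S}t_i\,u\omega_i:\ t_i>0\Big\}.
\]
It depends only on $S$ and the coset $uW_S$, and these cones form a partition of $\fa$. Define
\[
B=\bigcup_{L(u,v)\subseteq S}\sigma(u,S)\times C_v\ \subseteq\ \fa\times X .
\]
The condition $L(u,v)\subseteq S$ involves only the edges $u\omega_i$, $i\notin S$, of the cone, so it does not depend on the representative $u$. By~\eqref{mono} the set $B$ is closed.

\begin{prop}\label{model}
For any coefficients, $H^i(Z)\cong H^{i+r}_c(B)$.
\end{prop}
\begin{proof}
{\bf 1)} Let
\[
E_1=\{(\xi,x)\in\fa\times X:\ \langle\xi,x\rangle\geq\langle\xi,d\rangle\}.
\]
It contains $\fa\times Z$ as a closed subset. The fibre of $E_1$ over a point $x\notin Z$ is a closed half-space. By (a) and (c) we get $H^{i+r}_c(E_1)\cong H_c^{i+r}(\fa\times Z)\cong H^i(Z)$.

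{\bf 2)} Let
\[
E_2=\{(\xi,y)\in\fa\times X:\ \langle\xi^+,y\rangle\geq\langle\xi,d\rangle\}.
\]
For $j=1,2$ let $\widehat E_j\subseteq P\times E_j$ be the closed subset defined by $p\in P_\xi$. The projection $\widehat E_j\to E_j$ is proper and its fibres are faces of $P$. By Proposition~\ref{untwist}, for $p\in P_\xi$ we have $\langle\xi,x\rangle=\langle\xi^+,g(p)^{-1}x\rangle$. Hence
\[
(p,\xi,x)\mapsto(p,\xi,g(p)^{-1}x)
\]
is a homeomorphism $\widehat E_1\to\widehat E_2$. By (b) we get $H^*_c(E_1)\cong H_c^*(E_2)$.

{\bf 3)} Let
\[
E_3=\bigcup_{v\in W\lambda}\{\xi:\langle\xi^+,v\rangle\geq\langle\xi,d\rangle\}\times C_v .
\]
By Lemma~\ref{flow} this union does not change if each $C_v$ is replaced by its closure, and it is a closed subset of $E_2$. Fix $\xi$ and put $\eta=\xi^+$, $c=\langle\xi,d\rangle$. By the same lemma the fibre of $E_2\setminus E_3$ over $\xi$ is
\[
Y=\Big\{y\in X:\ h_\eta(y)\geq c>\lim_{t\to\infty}h_\eta(\exp(-t\eta)\cdot y)\Big\}.
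\]
It contains no fixed point of the flow, so $h_\eta$ is strictly monotone along the trajectory of each $y\in Y$. This trajectory meets the level $c$ exactly once, at a time which depends continuously on $y$. Thus $(y,t)\mapsto\exp(t\eta)\cdot y$ is a homeomorphism
\[
(Y\cap h_\eta^{-1}(c))\times[0,\infty)\to Y .
\]
By (a) and (c) we get $H_c^*(E_2)\cong H_c^*(E_3)$.

{\bf 4)} For $\xi=\sum t_i\,u\omega_i\in\sigma(u,S)$ we have
\[
\langle\xi^+,v\rangle-\langle\xi,d\rangle=\sum_{i\notin S}a_it_i,\qquad a_i=\langle\omega_i,v\rangle-\langle u\omega_i,d\rangle .
\]
Hence $B\subseteq E_3$. The complement $E_3\setminus B$ is the union of the pieces
\[
\Big\{\xi\in\sigma(u,S):\sum a_it_i\geq0\Big\}\times C_v
\]
for which $a_j<0$ for some $j\notin S$. Forgetting the coordinate $t_j$ gives a map on such a piece whose nonempty fibres are half-open intervals. So $H^*_c$ vanishes for each piece. Order the cells $\sigma(u,S)\times C_v$ by dimension. This gives a finite filtration of $E_3\setminus B$ by closed subsets whose differences are the pieces. By (c) we get $H_c^*(E_3)\cong H_c^*(B)$.
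\end{proof}

\section{The cohomology of the fibres}\label{coh}

The cones $\sigma(u,S)$ and the point at infinity form a CW decomposition of the sphere $\fa\cup\{\infty\}$. Orient each cone by its ordered coordinates $t_i$, and denote the resulting cellular chain by $[u,S]$. Modulo the point at infinity,
\[
\partial[u,S]=\sum_{i\notin S}\pm[u,S\cup\{i\}],
\]
where the signs depend only on $S$ and $i$. The groups $H^*_c(B)$ are computed by the chain complex $\mathcal{C}$ with basis $[u,S]\otimes C_v$, $L(u,v)\subseteq S$, and with the differential of a tensor product.

Every coset of $W_S$ has a unique longest element $u$, which is characterized by $S\subseteq D(u)$. So the cones correspond bijectively to the pairs $(u,S)$ with $S\subseteq D(u)$. For such a pair put
\[
z(u,S)=\sum_{x\in W_{I\setminus D(u)}}(-1)^{l(x)}[ux,S].
\]

\begin{lem}\label{basis}
The chains $z(u,S)\otimes C_v$ with $L(u,v)\subseteq S\subseteq D(u)$ form a basis of $\mathcal{C}$, and
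\[
\partial z(u,S)=\sum_{i\in D(u)\setminus S}\pm z(u,S\cup\{i\}).
\]
\end{lem}
\begin{proof}
If $i\notin D(u)$, then $[uxs_i,S\cup\{i\}]=[ux,S\cup\{i\}]$. These terms cancel in pairs, which proves the formula.

Fix $S$ and $v$, and let $U$ be the set of all $u$ with $L(u,v)\subseteq S\subseteq D(u)$. It indexes the cells of $B$ with the given $S$ and $v$. An element $u\in U$ is the shortest in the coset $uW_{I\setminus D(u)}$, so $ux>u$ for $1\neq x\in W_{I\setminus D(u)}$. The longest element $u'$ of $uxW_S$ satisfies $u'\geq ux>u$, and $u'\in U$ by~\eqref{mono}. Thus $z(u,S)$ is the sum of $[u,S]$ and of chains $\pm[u',S]$ with $u'\in U$, $u'>u$. The change of basis is therefore unitriangular.
\end{proof}

We call a pair $(u,v)$ \emph{admissible} if $L(u,v)=D(u)$. Let $X_u$ be the union of the cells $C_v$ for which $(u,v)$ is admissible. By~\eqref{mono}, each of the conditions $L(u,v)\subseteq D(u)$ and $L(u,v)\subsetneq D(u)$ defines a subcomplex of $X$. The set $X_u$ is the difference of these subcomplexes.

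\begin{thm}\label{main}
For any real flag manifold $X$, any $d\in\fa^+$ and any coefficients,
\[
H^i(\mu^{-1}(d))\cong\bigoplus_{u\in W}H_c^{\,i+|D(u)|}(X_u).
\]
\end{thm}
\begin{proof}
By Lemma~\ref{basis} and~\eqref{mono}, the chains $z(u,S)\otimes C_v$ with a fixed $u$ span a subcomplex $\mathcal{C}_u$, and $\mathcal{C}=\bigoplus_u\mathcal{C}_u$. Those of them for which $L(u,v)\neq D(u)$ span a subcomplex $\mathcal{C}'_u\subseteq\mathcal{C}_u$.

Filter $\mathcal{C}'_u$ by $\dim C_v$. The associated graded complex is a direct sum over $v$. The summand for $v$ has a basis indexed by the sets $S$ with $L(u,v)\subseteq S\subseteq D(u)$. It is the augmented chain complex of the simplex on the nonempty set $D(u)\setminus L(u,v)$, up to signs and a shift. Hence $\mathcal{C}'_u$ is acyclic.

The quotient $\mathcal{C}_u/\mathcal{C}'_u$ has the basis $z(u,D(u))\otimes C_v$, where $(u,v)$ is admissible. It is the cellular complex of $X_u$, shifted up by $r-|D(u)|$. All the complexes are free, so the statement for any coefficients follows from Proposition~\ref{model}.
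\end{proof}

The properties of the incidence numbers recalled above now give the Betti numbers.

\begin{cor}\label{betti}
The Poincar\'e polynomial of $Z$ with coefficients $\Z_2$ is
\[
\sum_{(u,v)\ \text{admissible}}t^{\,\dim C_v-|D(u)|}.
\]
If all $m_i\geq2$, then $H^*(Z;\Z)$ is free and has the same Poincar\'e polynomial.
\end{cor}

For self-adjoint matrices, $W=S_n$ and $\dim C_v=m\inv(v)$, and admissibility is the condition~\eqref{adm}. This condition does not depend on the field.

\begin{cor}
Formula~\eqref{poin} holds over $\R$, $\C$ and $\HH$. In particular, the three fibres with the same $\lambda$ and $d$ have the same sum of Betti numbers modulo $2$.
\end{cor}

We can also complete the connectedness theorems of~\cite{At,Ma1}.

\begin{cor}\label{conn}
Let $d\in\mu(X)\cap\fa^+$. The fibre $Z$ is connected if and only if
\[
\langle s_i\omega_i,d\rangle\leq\langle s_i\omega_i,\lambda\rangle\quad\text{for all } i \text{ with } m_i=1 .
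\]
\end{cor}
\begin{proof}
The number of components is the number of admissible pairs with $\dim C_v=|D(u)|$. Write $v=w\lambda$ with $w$ shortest. Suppose that $s_i$ does not occur in a reduced word for $w$. Then $\langle\omega_i,v\rangle=\langle\omega_i,\lambda\rangle\geq\langle u\omega_i,d\rangle$, so $i\notin L(u,v)$. In particular, the only admissible pair with $v=\lambda$ is $(1,\lambda)$.

Let $(u,v)$ be another admissible pair with $\dim C_v=|D(u)|$. By the above, every letter $s_i$ of $w$ occurs once and satisfies $m_i=1$, $i\in D(u)$. Take for $s_i$ the rightmost letter. The other letters fix $\omega_i$, and $u\geq s_i$, so~\eqref{bruhat} gives
\[
\langle s_i\omega_i,\lambda\rangle=\langle\omega_i,v\rangle<\langle u\omega_i,d\rangle\leq\langle s_i\omega_i,d\rangle .
\]
Conversely, let $m_i=1$ and $\langle s_i\omega_i,\lambda\rangle<\langle s_i\omega_i,d\rangle$. Then $s_i\lambda\neq\lambda$, and $(s_i,s_i\lambda)$ is an admissible pair which contributes to degree zero.
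\end{proof}

\section{The fibres on Grassmann manifolds and tight frames}

Let $\lambda=(1,\dots,1,0,\dots,0)$ have $k$ ones. Then $X=G_{n,k}$, the moment polytope is the hypersimplex $\Delta_{n,k}$, and $v$ runs over its vertices. The fibre $Z$ is the space of frames in a $k$-dimensional space with $\sum f_if_i^*=\mathrm{Id}$ and $|f_i|^2=d_i$, up to isometry. Over $\C$ and $\HH$ its integral cohomology is given by Corollary~\ref{betti}.

Over $\R$ we use the incidence numbers of Ehresmann~\cite{Eh}, see also~\cite{Koc,RS}. The coefficient of $C_{v'}$ in $\partial C_v$ is $\pm2$ if
\[
v'=s_iv,\qquad (v_i,v_{i+1})=(0,1),\qquad i+k\ \text{is odd},
\]
and it is zero otherwise. We call an admissible pair $(u,v)$ \emph{rigid} if
\[
0<d_{u(1)}+\dots+d_{u(i)}-(v_1+\dots+v_{i-1})\leq1
\]
for every $i<n$ such that $i+k$ is odd and $v_i\neq v_{i+1}$.

\begin{thm}\label{integral}
For any fibre $Z$ of the moment map on $G_{n,k}(\R)$, the group $H^*(Z;\Z)$ is a direct sum of copies of $\Z$ and $\Z_2$. The rational Poincar\'e polynomial of $Z$ is
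\[
\sum_{(u,v)\ \text{rigid}}t^{\,\inv(v)-|D(u)|}.
\]
Together with~\eqref{poin}, this determines the groups $H^i(Z;\Z)$.
\end{thm}
\begin{proof}
The transpositions $s_i$ with $i+k$ odd commute. Each orbit of the group they generate on the set of all $v$ is the vertex set of a cube, and the cellular complex of $X$ is a direct sum over these cubes.

Fix $u$. The transposition $s_i$ changes only the $i$-th partial sum of $v$, so it affects only the $i$-th condition in~\eqref{adm}. Therefore the vertices of a cube for which $(u,v)$ is admissible form a face of it, possibly empty. The cellular complex of $X_u$ is the direct sum over these faces.

Let $(u,v)$ be admissible and $v_i\neq v_{i+1}$, and put $a=v_1+\dots+v_{i-1}$. The $i$-th partial sums of $v$ and $s_iv$ are $a$ and $a+1$ in some order. So $(u,s_iv)$ fails to be admissible exactly when $a<d_{u(1)}+\dots+d_{u(i)}\leq a+1$. Hence the faces of dimension zero are the rigid pairs, and each contributes one group $\Z$.

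On a face of positive dimension the differential is $2\delta$, where $\delta^2=0$ and $\delta$ has coefficient $\pm1$ along every edge. The complex with differential $\delta$ is the cone of an isomorphism between two opposite facets, so it is acyclic. Thus the homology of $2\delta$ is $\ker\delta/2\ker\delta$, which is a sum of copies of $\Z_2$. The statement follows from Theorem~\ref{main} and the universal coefficient theorem.
\end{proof}

Unit norm tight frames correspond, after rescaling, to the centre $d=(k/n,\dots,k/n)$ of $\Delta_{n,k}$. In this case $L(u,v)$ does not depend on $u$ and equals
\[
L(v)=\{i: v_1+\dots+v_i<ki/n\}.
\]
Let $\beta_n(L)$ be the number of permutations in $S_n$ with descent set $L$.

\begin{cor}\label{funtf}
The space of unit norm tight frames of $n$ vectors in dimension $k$, up to isometry, has the Poincar\'e polynomial
\[
\sum_{v}\beta_n(L(v))\,t^{\,m\inv(v)-|L(v)|},
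\]
where $v$ runs over the vertices of $\Delta_{n,k}$. The coefficients are $\Z_2$ for $m=1$ and arbitrary for $m=2,4$.
\end{cor}

The following table gives the first real examples.
\[
\begin{array}{c|l|l}
(n,k)&\text{coefficients }\Z_2&\text{coefficients }\Q\\ \hline
(4,2)&1+13t&1+13t\\
(5,2)&1+50t+t^2&1+49t\\
(6,3)&1+t+12t^2+229t^3+t^4&1+218t^3+t^4
\end{array}
\]
Over $\C$, the first two cases give $1+t^2+6t^3+5t^4+t^5$ and $1+t^2+13t^3+22t^4+13t^5+t^6+t^8$.

\begin{rem}
The first two rows agree with the Euler characteristics of the graph and the surface found in~\cite{DS}. The surface is described there as orientable of genus $25$, but the table shows that it is not orientable. This can be checked independently. The surface has a trivial normal bundle in $G_{5,2}(\R)$, whose orientation cover is the Grassmannian of oriented planes. The preimage of the surface in this cover is connected, since it is a quotient of the connected space of frames.
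\end{rem}

\section{Admissible polytopes and components in the real case}

We now consider real frames themselves, without passing to isometry classes. We may assume that the frame operator is diagonal. Let
\[
\lambda_1\geq\dots\geq\lambda_k>0=\lambda_{k+1}=\dots=\lambda_{n+1},\qquad k\leq n .
\]
We write $\Lambda_j=\lambda_1+\dots+\lambda_j$, $[j]=\{1,\dots,j\}$ and $d(J)=\sum_{i\in J}d_i$.

Let $\V$ be the Stiefel manifold of real $n\times k$ matrices $F$ with $F^TF=\diag(\lambda_1,\dots,\lambda_k)$. The map $\pi(F)=FF^T$ is a fibre bundle $\V\to X$. The space
\[
\F=\pi^{-1}(Z)
\]
consists of the frames with the given operator whose vectors, the rows of $F$, have squared norms $d_1\geq\dots\geq d_n$. We assume that $\F$ is nonempty. By the Schur--Horn theorem this means that $d([n])=\Lambda_n$ and $d(J)\leq\Lambda_{|J|}$ for all $J$.

We call a nonempty set $J\subseteq[n]$ with $j$ elements \emph{long} if
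\[
d(J)>\Lambda_{j-1}+\lambda_{j+1}.
\]
This forces $\lambda_j>\lambda_{j+1}$, and hence $j\leq k$. The set $[j]$ is then long as well. For any matrix, the Pl\"ucker coordinate $P^J$ is the minor formed by the rows $J$ and the first $|J|$ columns. Put
\[
\V'=\{F\in\V: P^J(F)\neq0\ \text{for all long } J\}.
\]

\begin{prop}\label{polytope}
The space $\F$ is contained in $\V'$, and this inclusion is a bijection on connected components.
\end{prop}
\begin{proof}
Regard $\pi(F)$ as a point of the complex flag manifold with the same spectrum. Its admissible polytope is the image under $\mu$ of the closure of its $(\C^*)^n$-orbit. By~\cite{GS} this is a weighted Minkowski sum of matroid polytopes. It consists of the points $y\in\R^n$ such that $y([n])=\Lambda_n$ and
\[
y(J)\leq f_F(J)=\sum_{j=1}^k(\lambda_j-\lambda_{j+1})\rk_j(J)\quad\text{for all } J .
\]
Here $\rk_j(J)$ is the rank of the submatrix of $F$ formed by the rows $J$ and the first $j$ columns. Let $\V^{ss}$ be the open set of all $F$ whose admissible polytope contains $d$.

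By the theorems of Kirwan~\cite[\S7]{Ki} and Duistermaat, see~\cite{Le}, the negative gradient flow of $|\mu-d|^2$ on the complex flag manifold is a deformation retraction of the set of points whose polytope contains $d$ onto the fibre over $d$. This flow commutes with complex conjugation, so it preserves the real points. Since $\pi$ is a bundle, the inclusion $\F\subseteq\V^{ss}$ is a bijection on components.

If all the ranks $\rk_j(J)$ are maximal, then $f_F(J)=\Lambda_{|J|}$. If $|J|=j$ and $P^J(F)=0$, then
\begin{equation}\label{drop}
f_F(J)\leq\Lambda_j-(\lambda_j-\lambda_{j+1})=\Lambda_{j-1}+\lambda_{j+1}.
\end{equation}
Therefore $\V^{ss}\subseteq\V'$.

The locus where $\rk_j(J)$ is less than its maximal value by at least $c$ is empty or has codimension $c\,(c+|j-|J||)$. So outside a closed algebraic subset $\Theta\subset\V$ of codimension at least two, a rank can drop only for $j=|J|$, and only by one. For $F\notin\Theta$, then, either $f_F(J)=\Lambda_{|J|}\geq d(J)$, or $P^J(F)=0$ and equality holds in~\eqref{drop}. It follows that $\V'\setminus\V^{ss}\subseteq\Theta$. Removing a closed subset of $\Theta$ does not change the components of the manifold $\V'$.
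\end{proof}

\begin{lem}\label{long}
A long set $J\neq[j]$ with $j$ elements has the form $([j]\setminus\{b\})\cup\{a\}$, where $b\leq j<a$. Different such sets give different pairs $(a,b)$.
\end{lem}
\begin{proof}
Suppose that $|J\cap[j]|=j-c$ with $c\geq2$. The sequence $\Lambda_i$ is concave, so
\[
d(J)+d([j])\leq\Lambda_{j-c}+\Lambda_{j+c}\leq\Lambda_{j-2}+\Lambda_{j+2}\leq2(\Lambda_{j-1}+\lambda_{j+1}).
\]
This is impossible, since both sets are long.

Suppose that long sets $J$ and $J'$ of sizes $j<j'$ give the same pair $(a,b)$. Then $b\leq j$ and $a>j'$, so $d_a-d_b\leq d_{j'+1}-d_j\leq0$. Hence
\[
d(J)+d(J')=d([j])+d([j'])+2(d_a-d_b)\leq d([j-1])+d([j'+1])\leq\Lambda_{j-1}+\Lambda_{j'+1}.
\]
On the other hand, both sets are long and $\lambda_{j+1}\geq\lambda_{j'}$, so
\[
d(J)+d(J')>\Lambda_{j-1}+\lambda_{j+1}+\Lambda_{j'-1}+\lambda_{j'+1}\geq\Lambda_{j-1}+\Lambda_{j'+1}.
\]
This is a contradiction.
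\end{proof}

\begin{lem}\label{signs}
Prescribe a sign for the determinant and for each $P^J$ with $J$ long and $|J|<n$. The set $O\subset GL(n,\R)$ of matrices having these signs is nonempty and connected.
\end{lem}
\begin{proof}
The matrices with $P^{[j]}\neq0$ for all $j$ form a dense open set. Each of them is uniquely a product $QR$, where $Q=(q_{ab})$ is lower unitriangular and $R$ is invertible and upper triangular. For $|J|=j$ we have
\[
P^{[j]}(QR)=R_{11}\cdots R_{jj},\qquad P^J(QR)=P^J(Q)\,P^{[j]}(QR).
\]
Let $J=([j]\setminus\{b\})\cup\{a\}$. Under conjugation by diagonal matrices, the polynomial $P^J(Q)$ has the same weight as $q_{ab}$, and its linear part is $\pm q_{ab}$. Hence its other monomials involve only entries $q_{a'b'}$ with $a'-b'<a-b$.

By Lemma~\ref{long} we may therefore replace each such $q_{ab}$ by the corresponding $P^J(Q)$, for all long $J\neq[|J|]$ at once. This is a triangular polynomial change of coordinates. It shows that prescribing the signs of all $P^{[j]}$ and of all long $P^J$ defines a product of half-lines and lines, which is nonempty and connected. We call such a set an orthant.

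The open set $O$ contains a dense union of orthants. They differ only in the signs of the $P^{[j]}$ for which $j<n$ and there is no long set of size $j$. For such $j$, multiply a matrix on the right by the rotations through the angles $\theta\in[0,\pi]$ in the plane of the columns $j$ and $j+1$. This does not change any $P^J$ with $|J|\neq j$, so the path stays in $O$. At its end the sign of $P^{[j]}$ is reversed. Thus all these orthants lie in one component of $O$.
\end{proof}

\begin{thm}\label{frames}
Two frames lie in the same connected component of $\F$ if and only if their Pl\"ucker coordinates $P^J$ have the same sign for every long set $J$. Every choice of signs occurs, so $\F$ has $2^\ell$ components, where $\ell$ is the number of long sets. In particular, $\F$ is connected if and only if
\[
d_1+\dots+d_j\leq\lambda_1+\dots+\lambda_{j-1}+\lambda_{j+1}\quad\text{for}\quad j=1,\dots,k .
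\]
\end{thm}
\begin{proof}
Apply the Gram--Schmidt process to the first $k$ columns of an invertible matrix, and multiply the $j$-th column by $\sqrt{\lambda_j}$. This defines a continuous surjection $GL(n,\R)\to\V$ which multiplies each $P^J$, $|J|\leq k$, by a positive number.

If $k=n$, the set $[n]$ is long. If $k<n$, the map remains surjective on the matrices with positive determinant. In both cases, the subset of $\V'$ with given signs of the long coordinates is the image of one of the sets $O$ from Lemma~\ref{signs}. So it is nonempty and connected, and Proposition~\ref{polytope} completes the proof.
\end{proof}

For $d_i=k/n$ and $\lambda_1=\dots=\lambda_k=1$ the criterion reads $k^2\leq n(k-1)$, that is, $n\geq k+2\geq4$. This recovers the real case of the theorem of~\cite{CMS}.

\begin{cor}
Let $Z$ be the nonempty space of real symmetric matrices with eigenvalues $\lambda$ and diagonal $d$, and let $\ell_j$ be the number of long sets with $j$ elements. Then $Z$ has $2^c$ components, where
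\[
c=\sum_{j=1}^{n-1}\max(\ell_j-1,0).
\]
\end{cor}
\begin{proof}
Adding one constant to all $\lambda_i$ and $d_i$, $i\leq n$, does not change $Z$ or the long sets with fewer than $n$ elements. So we may assume that $k=n$. Then $Z=\F/H$, where $H$ is the product of the orthogonal groups of the eigenspaces of $\diag(\lambda)$.

If $\lambda_j>\lambda_{j+1}$, an element of $H$ multiplies all $P^J$ with $|J|=j$ by the determinant of its upper left $j\times j$ block. These determinants take all combinations of the values $\pm1$. It remains to count the orbits of $H$ on the sign vectors of Theorem~\ref{frames}.
\end{proof}

\begin{rem}
Theorem~\ref{main} is additive, and we do not determine the cup product in $H^*(Z)$. For the space $\F$, which is a principal bundle over $Z$, we have determined the components but not the higher Betti numbers.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AL} A.~Agrachev and A.~Lerario, \emph{Systems of quadratic inequalities}, Proc. London Math. Soc. 105 (2012).

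\bibitem{At} M.~F.~Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. 14 (1982).

\bibitem{Bj} A.~Bj\"orner, \emph{Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings}, Adv. Math. 52 (1984).

\bibitem{BT} V.~M.~Buchstaber and S.~Terzi\'c, \emph{Topology and geometry of the canonical action of $T^4$ on the complex Grassmannian $G_{4,2}$ and the complex projective space $\C P^5$}, Moscow Math. J. 16 (2016); arXiv:1410.2482.

\bibitem{BT2} V.~M.~Buchstaber and S.~Terzi\'c, \emph{Cohomology of symplectic $T^n$-reductions and compactifications of $\mathcal{M}_{0,n}$}, arXiv:2602.21751.

\bibitem{CMS} J.~Cahill, D.~G.~Mixon and N.~Strawn, \emph{Connectivity and irreducibility of algebraic varieties of finite unit norm tight frames}, SIAM J. Appl. Algebra Geom. 1 (2017).

\bibitem{CNS} A.~Caine, T.~Needham and C.~Shonkwiler, \emph{Optimization and the topology of spaces of Parseval frames}, preprint, 2025.

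\bibitem{DOR} J.-F.~Dat, S.~Orlik and M.~Rapoport, \emph{Period domains over finite and $p$-adic fields}, Cambridge Tracts in Math. 183, 2010.

\bibitem{DKV} J.~J.~Duistermaat, J.~A.~C.~Kolk and V.~S.~Varadarajan, \emph{Functions, flows and oscillatory integrals on flag manifolds and conjugacy classes in real semisimple Lie groups}, Compositio Math. 49 (1983).

\bibitem{DS} K.~Dykema and N.~Strawn, \emph{Manifold structure of spaces of spherical tight frames}, Int. J. Pure Appl. Math. 28 (2006).

\bibitem{Eh} C.~Ehresmann, \emph{Sur la topologie de certaines vari\'et\'es alg\'ebriques r\'eelles}, J. Math. Pures Appl. 16 (1937).

\bibitem{FS} M.~Farber and D.~Sch\"utz, \emph{Homology of planar polygon spaces}, Geom. Dedicata 125 (2007).

\bibitem{Fu} W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Studies 131, Princeton, 1993.

\bibitem{GS} I.~M.~Gelfand and V.~V.~Serganova, \emph{Combinatorial geometries and torus strata on homogeneous compact manifolds}, Russian Math. Surveys 42:2 (1987).

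\bibitem{Go} R.~F.~Goldin, \emph{The cohomology ring of weight varieties and polygon spaces}, Adv. Math. 160 (2001).

\bibitem{GH} R.~F.~Goldin and T.~S.~Holm, \emph{Real loci of symplectic reductions}, Trans. Amer. Math. Soc. 356 (2004).

\bibitem{KM} M.~Kapovich and J.~Millson, \emph{On the moduli space of polygons in the Euclidean plane}, J. Differential Geom. 42 (1995).

\bibitem{Ki} F.~C.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Math. Notes 31, Princeton, 1984.

\bibitem{Koc} R.~R.~Kocherlakota, \emph{Integral homology of real flag manifolds and loop spaces of symmetric spaces}, Adv. Math. 110 (1995).

\bibitem{Ko} B.~Kostant, \emph{On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).

\bibitem{Le} E.~Lerman, \emph{Gradient flow of the norm squared of a moment map}, Enseign. Math. 51 (2005).

\bibitem{Ma1} A.-L.~Mare, \emph{Connectivity and Kirwan surjectivity for isoparametric submanifolds}, Int. Math. Res. Not. (2005).

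\bibitem{Ma2} A.-L.~Mare, \emph{Connectivity properties of the Schur--Horn map for real Grassmannians}, Abh. Math. Semin. Univ. Hambg. 94 (2024).

\bibitem{NS} T.~Needham and C.~Shonkwiler, \emph{Symplectic geometry and connectivity of spaces of frames}, Adv. Comput. Math. 47 (2021).

\bibitem{Or} S.~Orlik, \emph{Kohomologie von Periodenbereichen \"uber endlichen K\"orpern}, J. Reine Angew. Math. 528 (2000).

\bibitem{RS} L.~Rabelo and L.~A.~B.~San Martin, \emph{Cellular homology of real flag manifolds}, Indag. Math. 30 (2019).

\bibitem{So} L.~Solomon, \emph{A decomposition of the group algebra of a finite Coxeter group}, J. Algebra 9 (1968).

\end{thebibliography}

\end{document}
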